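\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Hypersurfaces and Subschemes with Many Automorphisms]{Arbitrary Hypersurfaces and Subschemes with Large Automorphism Groups}
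\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp bounds for the order of the automorphism group of a smooth complex hypersurface are shown to hold for every hypersurface, as bounds on the number of components of its linear automorphism group. Only smooth hypersurfaces attain them. We also determine the sharp bound for subschemes of any codimension cut out by forms of degree at most $d$, and for linear systems of degree $d$, for all $d\geq 2$ and all projective spaces of dimension at least $2$.
\end{abstract}

\maketitle

Let $n\geq 1$. For a closed subscheme $X\subset\PP^{n+1}_{\C}$, denote by $\Lin(X)$ its stabilizer in $\PGL_{n+2}(\C)$. This group may have positive dimension. We write $c(\Gamma)$ for the number of connected components of an algebraic group $\Gamma$, so $c(\Gamma)=|\Gamma|$ when $\Gamma$ is finite.

\begin{question}\label{q}
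How large can $c(\Lin(X))$ be if $X$ is cut out by forms of degree at most $d$?
\end{question}

If $X$ is a smooth hypersurface of degree $d\geq 3$, then $\Lin(X)$ is finite, and it is the full automorphism group unless $(n,d)=(1,3),(2,4)$ \cite{MM,Chang}. For such $X$, the question was answered independently by Esser and Li \cite{EL} and by Yang, Yu and Zhu \cite{YYZ}. The Fermat hypersurface has $(n+2)!\,d^{n+1}$ linear automorphisms, and exactly eight other smooth hypersurfaces match or exceed the Fermat hypersurface of their dimension and degree. Our first result removes the smoothness hypothesis and puts nothing in its place.

\begin{theorem}\label{hyp}
Let $X\subset\PP^{n+1}_{\C}$ be defined by an arbitrary nonzero form of degree $d\geq3$. If
$$c(\Lin(X))\geq (n+2)!\,d^{n+1},$$
then $X$ is smooth, and it is projectively equivalent to the Fermat hypersurface or to one of the eight hypersurfaces of Example \ref{eight}.
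\end{theorem}

Thus the bounds of \cite{EL,YYZ}, and their uniqueness statements, are valid for singular, reducible and non-reduced hypersurfaces. Our second result answers Question \ref{q} in every codimension. The \emph{Fermat group} is the image in $\PGL_{n+2}(\C)$ of the group of monomial matrices whose nonzero entries are $d$th roots of unity.

\begin{theorem}\label{sub}
Let $d\geq2$, and let $X\subset\PP^{n+1}_{\C}$ be a closed subscheme cut out by forms of degree at most $d$. Then $c(\Lin(X))\leq(n+2)!\,d^{n+1}$, apart from the cases below, in which the bound is as stated:
\begin{enumerate}
\item $n=1$, $3\leq d\leq5$: $216$;
\item $n=1$, $d=6,7$: $360$;
\item $n=2$, $4\leq d\leq10$: $25920$;
\item $n=2$, $12\leq d\leq 15$: $86400$;
\item $n=3$, $d=3$: $25920$;
\item $n=4$, $d=5,6$: $6531840$;
\item $n=4$, $d=12$: $186624000$;
\item $n=6$, $d=4$: $1343692800$.
\end{enumerate}
The bound is attained for every $(n,d)$. Outside these cases, equality implies that $\Lin(X)$ is conjugate to the Fermat group, and, if $X$ is integral, that $X$ is the Fermat hypersurface.
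\end{theorem}

Both theorems come from a study of arbitrary linear systems, for which the sharp bounds are given in Theorem \ref{lin}. Like \cite{EL,YYZ}, we work over $\C$ and rely on Collins' bound for primitive groups \cite{Col08}, hence on the classification of finite simple groups.

\textit{Outline.} Section \ref{prelim} collects facts about primitive linear groups. Section \ref{results} states the theorem on linear systems, compares our method with earlier ones, and gives the extremal examples. Section \ref{bounds} proves a general estimate and reduces degrees $d\geq 3$ to a short list of cases. Section \ref{finish} treats these cases and the case $d=2$, and completes the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}

Finite groups are named as in \cite{Atlas}, and $k!!$ is the double factorial. A subgroup $P\subset\PGL(U)$ is \emph{primitive} if there is no nontrivial direct sum decomposition of $U$ whose summands it permutes. When we speak of irreducibility or semi-invariants for $P$, we mean those of its preimage in $\GL(U)$. Semi-invariants are nonconstant homogeneous polynomials.

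\begin{definition}\label{dense}
A finite group $M\subset\PGL(U)$ is \emph{$d$-dense} if it lies in the image of a connected semisimple group $1\neq\Sigma\subset\SL(U)$ such that the irreducible $\Sigma$-constituents of $\bigoplus_{k\leq d}\Sym^kU^*$ remain irreducible under $M$, and non-isomorphic ones have different dimensions.
\end{definition}

In this situation, let $Q\subset\Sigma$ be a subgroup mapping onto $M$. By Wedderburn's theorem, $Q$ and $\Sigma$ have the same invariant subspaces in any direct sum of these constituents.

\subsection{Primitive Groups}

\begin{theorem}[{\cite[Theorem A]{Col08}}]\label{collins}
A finite primitive subgroup of $\PGL_m(\C)$ has order at most $\Xi(m)$, where $\Xi(m)=(m+1)!$ except for the following values:
$$\begin{array}{c|cccccccccc}
m&1&2&3&4&5&6&7&8&9&12\\\hline
\Xi(m)/m!&1&30&60&1080&216&9072&288&8640&81/7&936
\end{array}$$
\end{theorem}

In particular $\Xi(m)<2^{m-1}m!$ for $m\geq9$. The next statement is read off from the classifications in dimension at most $8$ \cite{Bli,Brauer,Lindsey,Wales,HW,Feit}.

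\begin{proposition}\label{list}
Let $m\geq2$, and let $P\subset\PGL_m(\C)$ be finite and primitive with $|P|\geq2^{m-1}m!$. Then $P$ is one of the following.
\begin{itemize}
\item $m=2$: $A_4$, $S_4$, $A_5$.
\item $m=3$: $A_5$, $\PSL_2(7)$, $A_6$, the Hessian group of order $216$, or a subgroup of the Hessian group of order $72$ or $36$.
\item $m=4$: $A_6$, $S_6$, $A_7$, $\PSp_4(3)$; a group $2^4.Q$ with $Q$ one of $5{:}4$, $A_5$, $S_5$, $A_6$, $S_6$; or a group of \emph{tensor type}, meaning $A_4\times A_4\subset P\subset\PGL_2(\C)\wr S_2$. The groups of tensor type of order greater than $576$ are $A_4\times A_5$, $S_4\wr S_2$, $S_4\times A_5$, $A_5\times A_5$ and $A_5\wr S_2$.
\item $m=5$: $5^2{:}\SL_2(5)$, $\PSp_4(3)$.
\item $m=6$: $\PSp_4(3)$, $\PSp_4(3).2$, $\PSL_3(4).2$, $J_2$, $\PSU_4(3)$, $\PSU_4(3).2$.
\item $m=7$: $\Sp_6(2)$.
\item $m=8$: $2^6.\Sp_6(2)$, $O_8^+(2)$, $O_8^+(2).2$.
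\end{itemize}
\end{proposition}

\begin{proposition}\label{reps}
Let $U=\C^m$.
\begin{enumerate}
\item For each group in Proposition \ref{list}, other than the group of order $36$, the representation $\Sym^2U^*$ is irreducible or equals $\C q\oplus E$, with $q$ a nondegenerate quadric and $E$ irreducible. The second case occurs exactly for $A_5$ $(m=3)$, the groups of tensor type, $\PSp_4(3)$ and $\PSp_4(3).2$ $(m=6)$, $\Sp_6(2)$, $O_8^+(2)$ and $O_8^+(2).2$.
\item The group $A_5$ $(m=2)$ is $5$-dense. The groups $S_4$ $(m=2)$; $A_6$ $(m=3)$; $A_7$, $\PSp_4(3)$, $2^4.A_6$, $A_5\times1$, $S_4\times1$ $(m=4)$; $J_2$, $\PSU_4(3)$ $(m=6)$; and $2^6.\Sp_6(2)$, $O_8^+(2)$ $(m=8)$ are $3$-dense. The groups $\PSL_2(7)$ $(m=3)$ and $\PSp_4(3)$ $(m=5)$ are $2$-dense. Here $\Sigma=\SL_2\times1$ for $A_5\times 1$ and $S_4\times1$, $\Sigma=\mathrm{SO}_8$ for $O_8^+(2)$, and $\Sigma=\SL(U)$ otherwise.
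\item The groups $A_6$ $(m=3)$, $\PSp_4(3)$ $(m=4,5)$, $\PSU_4(3)$, and the image $2^4.S_5$ of the reflection group $G_{29}$ are irreducible on $\mathfrak{sl}(U)$. Hence a proper closed subgroup of $\PGL(U)$ containing one of them is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
A unitary $t$-group is irreducible on $\Sym^kU^*$ for $k\leq t$, and on $\mathfrak{sl}(U)$ if $t\geq2$. These groups are listed in \cite{BNRT}, following \cite{GT}, and the lists cover all but the following statements. For $J_2$, see \cite[Section 4]{CS}. For $A_6$ and $S_6$ with $m=4$, the symmetric square is irreducible of degree $10$ \cite{Atlas}. The group $2^4$ splits the quadrics in four variables into ten distinct eigenlines, and each listed $Q$ permutes them transitively. The statements about $A_4\times A_4$, $A_5\times1$ and $S_4\times1$ follow from the case $m=2$. The other groups preserving a quadric come from the Coxeter groups $H_3,E_6,E_7,E_8$. Their rotation subgroups are irreducible on the harmonic quadrics, of dimensions $5,20,27,35$, and for $E_8$ also on the $112$-dimensional space of harmonic cubics \cite{Atlas}.
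\end{proof}

The following facts are classical for $m=2$; for the rest see \cite[Propositions 1.9--1.12]{EL} and \cite{ST}. Uniqueness is meant up to a scalar. The named forms are written out in Example \ref{eight}.

\begin{proposition}\label{inv}
Let $P\subset\PGL_m(\C)$ be finite and primitive.
\begin{enumerate}
\item For $m=2$, the least degrees of semi-invariants of $A_4,S_4,A_5$ are $4,6,12$. The only sextic semi-invariant of $S_4$ is $\varphi_6$, and the only semi-invariant of $A_5$ of degree less than $20$ is $\varphi_{12}$. The binary tetrahedral group has no nonconstant invariant of degree less than $6$.
\item If $m=3$ and $|P|\geq54$, there is no cubic semi-invariant. In degrees at most $7$, the only semi-invariant of $A_6$ is the Wiman sextic, and that of the Hessian group is the Hessian sextic. In degrees at most $5$, the only semi-invariant of $\PSL_2(7)$ is the Klein quartic.
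\item If $m=4$ and $|P|\geq648$, there is no cubic semi-invariant. The least degree is $12$ for $\PSp_4(3)$, and $8$ for $A_7$, $2^4.A_6$ and $2^4.S_6$. A quartic semi-invariant of a group $2^4.A_5$ or $2^4.S_5$ is equivalent to the $G_{29}$ quartic. The semi-invariants of $A_5\times A_5$ of degree less than $12$ are powers of a quadric.
\item For $m=5$, the least degree for $\PSp_4(3)$ is $4$. For $m=6$, the only semi-invariant of $\PSU_4(3)$ of degree at most $6$ is the Todd sextic.
\end{enumerate}
\end{proposition}

The group $\Sp_4(3)\subset\SL_4(\C)$ is a direct factor of the reflection group $G_{32}=\mu_3\times\Sp_4(3)$. Its $40$ root lines form the \emph{Witting configuration}. In the coordinates of \cite{Cox}, this consists of the four coordinate points of $\PP^3$ and nine further points on each coordinate plane. In particular $G_{32}$ contains all diagonal matrices with entries in $\mu_3$.

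\begin{lemma}\label{witting}
For $U=\C^4$ and $0\leq j<k\leq5$, the $\Sp_4(3)$-modules $\Sym^jU^*$ and $\Sym^kU^*$ have no common constituent.
\end{lemma}

\begin{proof}
Suppose they do. Since $-1\in\Sp_4(3)$, we have $k-j\in\{2,4\}$. Then $j\leq3$, so $\Sym^jU^*$ is irreducible and embeds in $\Sym^kU^*$. The group $\Sp_4(3)$ contains $g/\det g$ for every diagonal $g$ with entries in $\mu_3$. Hence the embedding sends a monomial $x^p$ to a combination of monomials $x^{p'}$ with $p'\equiv p+(k-j)(1,1,1,1)\pmod 3$. If $k-j=2$, taking $p=(j,0,0,0)$ gives $k\geq6$. If $k-j=4$, then $j\leq1$ and $p'=p+(1,1,1,1)$. The image is then $x_1x_2x_3x_4\cdot\Sym^jU^*$, so $x_1x_2x_3x_4$ is a semi-invariant, contradicting Proposition \ref{inv}.
\end{proof}

We must also allow primitive groups of positive dimension.

\begin{lemma}\label{infinite}
Let $P\subset\PGL_m(\C)$ be closed and primitive.
\begin{enumerate}
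\item If $M\subset B$ are closed subnormal subgroups of $P$, then $c(M)\leq c(B)$.
\item If $P$ is infinite, then $c(P)<\frac13\, 2^{m-1}m!$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage $\hat P\subset\GL_m(\C)$ is irreducible, hence reductive. By Clifford's theorem and primitivity, $\C^m=U_1\otimes U_2$, where $\hat P^\circ$ acts irreducibly on $U_1$ and trivially on $U_2$, and $P\subset\PGL(U_1)\times\PGL(U_2)$. The center of $\hat P^\circ$ consists of scalars, so $P^\circ$ is a product of simple adjoint groups. The subnormal subgroups $M\cap P^\circ$ and $B\cap P^\circ$ are products of some of the factors, so they are connected. Thus $M/M^\circ$ and $B/B^\circ$ are nested subgroups of $P/P^\circ$, which proves (1).

For (2), put $u=\dim U_1\geq2$ and $b=\dim U_2$. The image of $P$ in $\PGL(U_2)$ is finite and primitive. By Schur's lemma, the kernel modulo $P^\circ$ embeds in $\mathrm{Out}(P^\circ)$. This group has order at most $(u-1)!$, since $P^\circ$ has rank at most $u-1$. So $c(P)\leq(u-1)!\,\Xi(b)$. As $(ub)!\geq\binom{2b}{b}(b!)^2(u-1)!$, we get
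$$\frac{c(P)}{2^{m-1}m!}\leq\frac{\Xi(b)}{2^{b-1}b!}\cdot\frac1{2^b\binom{2b}b b!}.$$
The right side is $1/4$ for $b=1$, is $15/48$ for $b=2$, and is less than $284/960$ for $b\geq3$.
\end{proof}

\section{Main Results and Extremal Examples}\label{results}

From now on $N=n+2$ and $V=\C^N$. For a subspace $W\subset\Sym^dV^*$, let $\Lin(W)$ be its stabilizer in $\PGL(V)$. If $X$ is cut out by forms of degree at most $d$, then $W=H^0(\mathcal I_X(d))$ cuts out $X$, and so $\Lin(X)=\Lin(W)$. A general $W$ need not arise in this way, and five further bounds appear.

\begin{theorem}\label{lin}
Let $n\geq1$ and $d\geq2$. The maximum of $c(\Lin(W))$ over all subspaces $W\subset\Sym^dV^*$ is the bound of Theorem \ref{sub}, except as follows:
$$\begin{array}{c|ccccc}
(n,d)&(1,2)&(1,4)&(1,5)&(2,3)&(4,4)\\\hline
\text{maximum}&36&360&360&1920&6531840
\end{array}$$
Whenever the maximum is $N!\,d^{N-1}$, it is attained only if $\Lin(W)$ is conjugate to the Fermat group.
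\end{theorem}

\begin{remark}
\begin{enumerate}
\item For smooth hypersurfaces, a bound of the form $C_nd^{n+1}$ is due to Howard and Sommese \cite{HS}. Smooth plane curves were treated by Pambianco \cite{Pam} and Harui \cite{Har}, and the general smooth case in \cite{EL,YYZ}.
\item We follow \cite{EL,YYZ} in decomposing $V$ into primitive blocks, as in \cite{Col07}, and bounding three subquotients separately. The groups $K_i$ below are the kernels of \cite[Setup 4.1]{EL}. Lemma \ref{link}(1) extends the bounds on block scalar groups in \cite{EL,YYZ}, which go back to \cite{HS,Szabo,Esser}.
\item Those papers use smoothness to get finiteness and to find particular monomials in the equation. We work instead with a Levi subgroup, and detect its block scalar subgroup by representation theory. We also use the fact that a dense finite group cannot preserve $W$ unless a semisimple group does. This is an instance of the phenomenon studied in \cite{GT}.
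\item If $X$ is reduced, the upper bounds of Theorem \ref{sub} need only that $X$ be cut out set-theoretically in degree at most $d$, since $\Lin(X)=\Lin(H^0(\mathcal I_X(d)))$ still holds.
\item In the exceptional cases of Theorems \ref{sub} and \ref{lin} we find the maximum, but we do not list all $X$ or $W$ attaining it.
\end{enumerate}
\end{remark}

The examples below give all the required lower bounds. An example cut out in degree at most $d$ also serves in every larger degree.

\begin{example}\label{eight}
Put $\varphi_6(x,y)=x^5y-xy^5$ and $\varphi_{12}(x,y)=xy(x^{10}+11x^5y^5-y^{10})$. The eight exceptional smooth hypersurfaces of \cite[Theorem 2.3]{EL} are as follows.
{\small
$$\begin{array}{c|l|r}
(n,d)&\text{equation}&|\Lin(X)|\\\hline
(1,4)&x_0^3x_1+x_1^3x_2+x_2^3x_0\quad\text{(Klein)}&168\\
(1,6)&10x_0^3x_1^3+9(x_0^5+x_1^5)x_2-45x_0^2x_1^2x_2^2-135x_0x_1x_2^4+27x_2^6\quad\text{(Wiman)}&360\\
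(1,6)&\sum x_i^6-10\sum_{i<j}x_i^3x_j^3\quad\text{(Hessian)}&216\\
(2,4)&\sum x_i^4-6\sum_{i<j}x_i^2x_j^2\quad(G_{29})&1920\\
(2,6)&\varphi_6(x_0,x_1)+\varphi_6(x_2,x_3)&6912\\
(2,12)&\varphi_{12}(x_0,x_1)+\varphi_{12}(x_2,x_3)&86400\\
(4,6)&\sum x_i^6-10\sum_{i<j}x_i^3x_j^3-180x_0x_1x_2x_3x_4x_5\quad\text{(Todd)}&6531840\\
(4,12)&\varphi_{12}(x_0,x_1)+\varphi_{12}(x_2,x_3)+\varphi_{12}(x_4,x_5)&186624000
\end{array}$$}
These give cases (2), (4) and (7) of Theorem \ref{sub}.
\end{example}

\begin{example}
The Fermat hypersurface attains $N!\,d^{N-1}$ for $d\geq3$. For $d=2$, take the $2^{N-1}$ points $x_0^2=\dots=x_{n+1}^2$. They contain a projective frame, so their stabilizer is finite, and it contains the Fermat group.
\end{example}

\begin{example}
The nine base points of the Hesse pencil $\langle x_0^3+x_1^3+x_2^3,\ x_0x_1x_2\rangle$ have finite stabilizer containing the Hessian group. This gives case (1). For cases (3), (5) and (6), take the base schemes of the following systems:
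\begin{itemize}
\item the quartics in $\PP^3$ through the Witting configuration, which include the product of the four coordinates;
\item the partial derivatives of the $\PSp_4(3)$-invariant Burkhardt quartic in $\PP^4$, which has $45$ nodes;
\item the quintics in $\PP^5$ through the $126$ root lines of the reflection group $G_{34}$, whose projective image is $\PSU_4(3).2$. This system is nonzero, as the quintics have dimension $252$.
\end{itemize}
Each base scheme is nonempty and proper, so its stabilizer is finite by Proposition \ref{reps}(3).
\end{example}

\begin{example}[$n=6$, $d=4$]
Write $V=V_1\oplus V_2$ with $\dim V_i=4$. Let $X$ be cut out by the quartics on $V_1$, and the quartics on $V_2$, that vanish on the Witting configuration. Its stabilizer $\Gamma\subset\GL(V)$ contains $\Sp_4(3)\wr S_2$ and the torus $T$ of block scalars. Under these groups, $\mathfrak{gl}(V)/\mathrm{Lie}\,T$ has the two irreducible summands $\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)$ and $\mathrm{Hom}(V_1,V_2)\oplus\mathrm{Hom}(V_2,V_1)$. If $\Gamma^\circ\neq T$, then $\mathrm{Lie}\,\Gamma$ contains the first summand, either directly or through brackets of the second. But $\SL(V_1)$ does not preserve the nonempty proper subscheme $X\cap\PP(V_1)$. So $\Gamma^\circ=T$ and $c(\Lin(X))\geq2\cdot25920^2=1343692800$.
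\end{example}

\begin{example}
For the last four entries of Theorem \ref{lin}, let $W$ be spanned by the second or first derivatives of the Wiman sextic, the first derivatives of the $G_{29}$ quartic, or the second derivatives of the Todd sextic. These are nonzero proper subspaces, so $\Lin(W)$ is finite by Proposition \ref{reps}(3). For $(n,d)=(1,2)$, take the first derivatives of a smooth cubic with $j$-invariant $1728$, which has $36$ linear automorphisms. The Jacobian of this net is the Hessian curve of the cubic. It is smooth, so $\Lin(W)$ is finite.
\end{example}

\section{Bounding the Number of Components}\label{bounds}

\subsection{A General Estimate}

Fix $W\subset\Sym^dV^*$ with $d\geq2$, and let $G\subset\GL(V)$ be its stabilizer. By \cite{Mostow}, $G$ is the semidirect product of its unipotent radical and a reductive, possibly disconnected, subgroup $L$. Then $c(\Lin(W))=c(L)$, and we put
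$$\rho=\frac{c(L)}{N!\,d^{N-1}}.$$
Choose a decomposition $V=V_1\oplus\dots\oplus V_r$ into nonzero \emph{blocks} permuted by $L$, with $r$ maximal. The stabilizer $L_i\subset L$ of $V_i$ acts primitively on $V_i$, since a finer decomposition of $V_i$ could be transported along its orbit. Let $m_i=\dim V_i$. Let $\pi$ be the partition $(m_1,\dots,m_r)$ of $N$, and let $\nu_m$ be the number of its parts equal to $m$.

\begin{lemma}\label{levi}
Every element of $G$ that permutes the blocks lies in $L$.
\end{lemma}

\begin{proof}
These elements form a group $G'\supset L$. So $G'=U'L$, where $U'$ is the intersection of $G'$ with the unipotent radical of $G$. Being connected, $U'$ preserves each $V_i$. Its fixed space in $V_i$ is nonzero and $L_i$-stable, hence is all of $V_i$. So $U'=1$.
\end{proof}

Let $H=\bigcap L_i$. Let $T=(\C^*)^r$ be the torus of block scalars, and put $A=T\cap G\subset H$ and $a=c(A)$. Then $H/A\subset\prod\PGL(V_i)$. Define subgroups
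$$K_i\subset B_i\subset P_i\subset\PGL(V_i)$$
by letting $P_i$ be the image of $L_i$, $B_i$ the image of $H$, and $K_i=(H/A)\cap\PGL(V_i)$. Both $K_i$ and $B_i$ are normal in the primitive group $P_i$, and $B_i$ has finite index. Blocks in the same $L$-orbit have isomorphic groups $B_i$.

Let $D_i$ be the group of elements of $G$ that lie in $\SL(V_i)$ and act trivially on the other blocks. If $h,k\in H$ and $k$ is scalar on all blocks but $V_i$, then $[h,k]\in D_i$. So the image of $D_i$ in $\PGL(V_i)$ contains $[B_i,K_i]$.

We have $\Sym^dV^*=\bigoplus_{|\alpha|=d}\bigotimes_i\Sym^{\alpha_i}V_i^*$. Call two multidegrees $\alpha,\beta$ \emph{linked} if the corresponding summands have a common irreducible $H$-constituent. Let $\Lambda\subset\Z^r$ be generated by the differences of linked multidegrees. It lies in the lattice $\Z^r_0$ of vectors with sum zero. Write $\epsilon_1,\dots,\epsilon_r$ for the standard basis of $\Z^r$.

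\begin{lemma}\label{link}
\begin{enumerate}
\item $A=\{g\in T: g^v=1\text{ for all }v\in\Lambda\}$. Thus $a$ is the order of the torsion subgroup of $\Z^r/\Lambda$. Moreover $a\leq d^{\,\mathrm{rank}\,\Lambda}$.
\item If $\alpha$ and $\beta$ are linked, there is a nonzero linear map $\Sym^{\alpha_i}V_i^*\to\Sym^{\beta_i}V_i^*$ that is semi-invariant under $K_i$ and commutes with $D_i$. In particular, if $\alpha_i=0<\beta_i$, then $K_i$ has a semi-invariant of degree $\beta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $A\subset H$, it acts by the same character on linked summands. Conversely, an element of $T$ killing $\Lambda$ acts by a scalar on each $H$-isotypic component of $\Sym^dV^*$, so it preserves $W$.

Choose $\ell=\mathrm{rank}\,\Lambda$ independent differences $\alpha-\beta$ as the rows of a matrix. Then $a$ divides each $\ell\times\ell$ minor. Each row
$$\alpha-\beta=d\sum_{j,k}\frac{\alpha_j\beta_k}{d^2}(\epsilon_j-\epsilon_k)$$
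is $d$ times a convex combination of the vectors $\epsilon_j-\epsilon_k$. A matrix whose rows have the form $\epsilon_j-\epsilon_k$ has all minors in $\{0,\pm1\}$. By multilinearity, our minors have absolute value at most $d^\ell$, and one of them is nonzero.

(2) Take a nonzero $H$-map between the two summands, and a nonzero matrix entry of it with respect to bases of the tensor factors other than the $i$th. On those factors the preimage of $K_i$ acts by scalars and $D_i$ acts trivially.
\end{proof}

Put
$$t_i=\frac{c(B_i)}{m_i!\,d^{m_i-1}},\qquad s(\pi)=\frac{N!}{\prod_i m_i!\,\prod_m\nu_m!}.$$
Thus $s(\pi)$ counts the partitions of an $N$-element set with shape $\pi$. For example, $s(2^k)=(2k-1)!!$ and $s(2^k,1)=(2k+1)!!$. By Lemma \ref{infinite}, $t_i<1/3$ if $B_i$ is infinite.

\begin{theorem}\label{estimate}
We have $c(L)\leq[L:H]\cdot c(H/A)\cdot a$, where, for any one index $i$,
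$$[L:H]\leq\prod_m\nu_m!,\qquad c(H/A)\leq c(K_i)\prod_{j\neq i}c(B_j)\leq\prod_jc(B_j),\qquad a\leq d^{r-1}.$$
Consequently
\begin{equation}\label{main}
\rho\leq\frac{t_1\cdots t_r}{s(\pi)}.
\end{equation}
\end{theorem}

\begin{proof}
The function $c$ is submultiplicative in extensions, and only the middle estimate remains to be proved. Order the blocks with $V_i$ last, and filter $H/A$ by the normal subgroups acting trivially on the first several factors $\PP(V_j)$. The successive quotients are closed normal subgroups of the $B_j$, and the last one is $K_i$. Now apply Lemma \ref{infinite}(1).
\end{proof}

An improvement in any of the three estimates improves \eqref{main} by the same factor, and improvements in different estimates multiply. We say that we \emph{save} this factor. Call $V_i$ \emph{split} if $\alpha_i=\beta_i$ for all linked $\alpha,\beta$. If $r\geq2$, a split block forces $\mathrm{rank}\,\Lambda\leq r-2$, and so saves a factor of $d$.

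\begin{lemma}\label{nodense}
If $P_i$ is finite, then $K_i$ contains no perfect $d$-dense subgroup. If moreover $A=T$, it contains no $d$-dense subgroup at all.
\end{lemma}

\begin{proof}
Suppose $M\subset K_i$ is $d$-dense, with $\Sigma\subset\SL(V_i)$ as in Definition \ref{dense}. Let $\Sigma$ act trivially on the other blocks. If $M$ is perfect, let $Q$ be the commutator subgroup of its preimage in $H$. If $A=T$, let $Q$ be its preimage in $\Sigma$. In both cases $Q\subset\Sigma\cap G$, and $Q$ maps onto $M$. Hence $\Sigma$ preserves $W$. By Lemma \ref{levi} it lies in $L_i$, so $P_i$ is infinite.
\end{proof}

Call $V_i$ \emph{icosahedral} if $m_i=2$ and $B_i=A_5$. Any other block of dimension $2$ has $c(B_i)\leq24$.

\begin{lemma}\label{ico}
If $d\leq5$ and there are $k$ icosahedral blocks, then $c(H/A)\leq60^{-\lceil k/2\rceil}\prod_jc(B_j)$.
\end{lemma}

\begin{proof}
By Lemma \ref{nodense}, $K_i=1$ for these blocks. Put them last in the filtration above. The subgroup of $H/A$ that is trivial on all other blocks lies in $A_5^k$, and each of its projections is $1$ or $A_5$. It is therefore a direct product of diagonal copies of $A_5$ with disjoint supports. Each support has at least two elements, so the order of the subgroup is at most $60^{\lfloor k/2\rfloor}$.
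\end{proof}

\subsection{The Partitions That Can Occur}

Given numbers $\theta_m\geq1$, put $R_\theta(\pi)=\prod_i\theta_{m_i}/s(\pi)$. If $\pi'$ is obtained from $\pi$ by deleting a part $m$, then
\begin{equation}\label{remove}
\frac{s(\pi)}{s(\pi')}=\frac1{\nu_m}\binom Nm\geq\binom{N-1}{m-1}.
\end{equation}
Call the part $m$ \emph{removable} if $\binom{N-1}{m-1}\geq\theta_m$. Deleting a removable part does not decrease $R_\theta$. Let
$$\tau_m=\max\{1,\ \Xi(m)/(m!\,d^{m-1})\},$$
so that $t_i\leq\tau_{m_i}$ and $\rho\leq R_\tau(\pi)$.

\begin{lemma}\label{crude}
For $d=2$ we have $R_\tau(\pi)<1265$. For $d\geq3$ we have $R_\tau(\pi)<106$, and $R_\tau(\pi)<46$ if $\nu_2\leq2$.
\end{lemma}

\begin{proof}
We may assume that $d\leq3$ and that no part is removable.

For $d=3$ we have $(\tau_2,\dots,\tau_8)=(10,\frac{20}3,40,\frac83,\frac{112}3,1,\frac{320}{81})$, and all other $\tau_m$ are $1$. Partitions with one part give at most $40$. The others are $(3,2)$, $(4,2)$, $(4,2^2)$, $(4^2)$, $(6,2)$ and $(2^k)$ for $2\leq k\leq5$. Their values are, respectively,
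$$\tfrac{20}3,\ \tfrac{80}3,\ \tfrac{400}{21},\ \tfrac{320}7,\ \tfrac{40}3\qquad\text{and}\qquad\tfrac{100}3,\ \tfrac{200}3,\ \tfrac{2000}{21},\ \tfrac{20000}{189}.$$

For $d=2$ we have $(\tau_2,\dots,\tau_8)=(15,15,135,\frac{27}2,\frac{567}2,\frac92,\frac{135}2)$. The partitions with more than one part are $(3,2)$, $(3^2)$, those with even parts and $N\leq10$, and $(2^6),(2^7)$. The largest value is $R_\tau(2^7)=15^7/13!!<1265$. The largest not of the form $R_\tau(2^k)$ is $R_\tau(4^2)<521$.
\end{proof}

\begin{proposition}\label{theta}
Suppose $d\geq3$ and $\rho\geq1$. If $d\leq5$, there is no icosahedral block. If $d=3$, then $c(P_i)\leq216$ when $m_i=3$, $c(P_i)\leq1920$ when $m_i=4$, and $t_i<1$ when $m_i\geq6$. Hence $t_i\leq\theta_{m_i}$, where $\theta_1=1$, $\theta_m=1$ for $m\geq7$, and
$$\begin{array}{c|ccccc}
&\theta_2&\theta_3&\theta_4&\theta_5&\theta_6\\\hline
d=3&4&4&80/27&8/3&1\\
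d=4&3&15/4&135/8&1&567/64\\
d=5&12/5&12/5&216/25&1&9072/3125\\
d\geq6&5&5/3&5&1&7/6
\end{array}$$
\end{proposition}

\begin{proof}
Let $d\leq5$. By Lemma \ref{ico}, one or two icosahedral blocks save $60$, and three or more save $3600>106$. So if there are any, there are at most two. If there is no other block of dimension $2$, then $\rho<46/60$. If there is one, it has $t_j\leq\frac25\tau_2$, and $\rho<\frac25\cdot106/60$. Both contradict $\rho\geq1$.

Let $d=3$, and suppose a block violates one of the stated bounds. Then $P_i$ is finite. By Proposition \ref{list}, it is $A_6$ with $m_i=3$, or it contains one of
$$A_7,\ \PSp_4(3),\ 2^4.A_6,\ A_5\times A_5\ \ (m_i=4),\quad J_2,\ \PSU_4(3)\ \ (m_i=6),\quad 2^6.\Sp_6(2),\ O_8^+(2)\ \ (m_i=8)$$
with index at most $2$. Theorem \ref{estimate} gives $[P_i:K_i]<106$. So the normal subgroup $K_i$ contains the group just named, or a factor of $A_5\times A_5$. These are perfect and $3$-dense, contradicting Lemma \ref{nodense}. The remaining entries of the table come from Theorem \ref{collins}.
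\end{proof}

\begin{lemma}\label{table}
With $\theta$ as in Proposition \ref{theta}, the partitions $\pi\neq(1^N)$ with $r\geq2$ and $R_\theta(\pi)\geq1$ are those in Table \ref{parts}.
\end{lemma}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
$$\begin{array}{c|l}
d=3&(2,1)\colon\frac43;\quad(2^2,1)\colon\frac{16}{15};\quad(3,1)\colon1;\quad(3,2),(3^2)\colon\frac85;\quad(2^k),\ 2\leq k\leq5\colon\leq\frac{16}3\\\hline
d=4&(2,1)\colon1;\quad(3,2)\colon\frac98;\quad(3^2)\colon\frac{45}{32};\quad(6,1)\colon\frac{81}{64};\quad(2^2)\colon3;\quad(2^3)\colon\frac95;\\
&(4,1),(4,2)\colon\frac{27}8;\quad(4,1^2)\colon\frac98;\quad(4,3)\colon1.81;\quad(4^2)\colon8.14\\\hline
d=5&(4,1)\colon1.73;\quad(4,2)\colon1.39;\quad(4^2)\colon2.14;\quad(2^2)\colon1.92\\\hline
d\geq6&(2,1),(2^2,1),(4,2)\colon\frac53;\quad(2^3,1)\colon\frac{25}{21};\quad(4,1)\colon1;\quad(2^k),\ 2\leq k\leq6\colon\leq\frac{25}3
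\end{array}$$
\caption{The remaining partitions and the values $R_\theta(\pi)$, with decimals rounded up.}\label{parts}
\end{table}

\begin{proof}
Suppose $r\geq3$. A part $1$ is removable. If there is no such part, then $N\geq m+4$ for every part $m$, and $\binom{m+3}{m-1}\geq\theta_m$. So some part is always removable. Every partition with $R_\theta\geq1$ is thus built from a one-part partition by adding parts one at a time, keeping $R_\theta\geq1$. Adding a part $m$ to a partition of $N$ multiplies $R_\theta$ by $(\nu_m+1)\theta_m/\binom{N+m}m$. Carrying this out gives the partitions $(1^N)$ and those in the table.
\end{proof}

\subsection{The Monomial Case}

\begin{proposition}\label{mono}
If $\pi=(1^N)$, then $\rho\leq1$. If $\rho=1$, then in suitable coordinates $\Lin(W)$ is the Fermat group, and $W$ is the direct sum of a space spanned by monomials and one of the spaces $\langle\sum x_j^d\rangle$ and $\langle x_j^d-x_k^d\rangle_{j,k}$.
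\end{proposition}

\begin{proof}
The inequality is \eqref{main}. If $\rho=1$, then $L/A=S_N$, and $\Lambda$ is an $S_N$-stable sublattice of index $d^{N-1}$ in $\Z_0^N$.

We claim that $\Lambda=d\Z_0^N$. Let $v\neq0$ be a difference of linked multidegrees. Its positive entries add up to at most $d$, and so do the absolute values of its negative entries. Subtracting from $v$ its image under a transposition shows that $\Lambda\supset(v_j-v_k)\Z_0^N$. So distinct entries of $v$ differ by at least $d$. If some entry is $0$, then $v=d(\epsilon_j-\epsilon_k)$, and the claim follows. Otherwise $v$ has $\ell$ entries equal to $p>0$ and $N-\ell$ equal to $-p'<0$, with $\ell p=(N-\ell)p'\leq d\leq p+p'$. After replacing $v$ by $-v$ if necessary, either $\ell=1$ or $(\ell,N)=(2,4)$. The $S_N$-orbit of $v$ then spans a sublattice of index $p'^{\,N-1}N^{N-2}\leq d^{N-1}N^{N-2}/(N-1)^{N-1}$ or $d^3/2$, respectively. Both are less than $d^{N-1}$, which is impossible.

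Hence $A=\C^*\cdot\mu_d^N$. Its eigenspaces in $\Sym^dV^*$ are $Y=\langle x_1^d,\dots,x_N^d\rangle$ and the lines spanned by the other monomials. As $T$ does not preserve $W$, the space $W\cap Y$ is neither $0$ nor $Y$. Let $\Pi$ be an $L$-equivariant projection of $Y$ onto it. By transitivity $\Pi$ is not diagonal, and by double transitivity all its off-diagonal entries are nonzero.

Rescale the coordinates so that the $\Pi_{1j}$, $j\geq2$, are equal. The stabilizer of the first block then acts on $Y$ by scalar multiples of permutation matrices. So the $\Pi_{jk}$ with distinct $j,k\geq2$ have a common value $\gamma$. Rescale $x_1$ so that $\Pi_{1j}=\gamma$. The product $\Pi_{jk}\Pi_{kj}$ does not depend on the pair $j\neq k$, so $\Pi_{j1}=\gamma$ as well. Now all of $L$ acts on $Y$ by scalar multiples of permutation matrices. Thus $L/\C^*$ is the Fermat group, and $W\cap Y$ is as stated. Finally, $L$ is irreducible on $V$, so the unipotent radical of $G$ is trivial.
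\end{proof}

\section{Completing the Proofs}\label{finish}

\subsection{Degree at Least Three}

In this subsection we assume that $d\geq3$, $\rho\geq1$, and $\pi$ appears in Table \ref{parts}.

\begin{lemma}\label{binary}
Every $B_i$ is finite. If $m_i=2$, then $K_i\supset A_4$. For such a block, put $e_i=4,6,12$ according as $B_i=A_4,S_4,A_5$. If $\alpha,\beta$ are linked and $\alpha_i\neq\beta_i$, then $\alpha_i+\beta_i\geq e_i$. If moreover $B_i=A_5$ and $|\alpha_i-\beta_i|>12$, then $\alpha_i+\beta_i\geq20$.
\end{lemma}

\begin{proof}
In the table, $R_\theta(\pi)/\theta_m\leq5/3$ for every part $m\geq2$. An infinite $B_i$ would give $\rho<5/9$. If $m_i=2$ and $|K_i|\leq4$, then $\rho\leq\frac2dR_\theta(\pi)/\theta_2$. This is at most $8/9$ for $d=3$ and at most $5/6$ for $d\geq4$. So $K_i\supset A_4$.

By the Clebsch--Gordan formula, the map of Lemma \ref{link}(2) gives a nonzero binary form whose degree lies between $|\alpha_i-\beta_i|$ and $\alpha_i+\beta_i$. It is semi-invariant under $K_i$ and invariant under $D_i$. When $B_i=S_4$, the image of $D_i$ contains $[S_4,A_4]=A_4$, so $D_i$ contains the binary tetrahedral group. Now apply Proposition \ref{inv}(1).
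\end{proof}

We will use repeatedly that $\sum_i(\alpha_i+\beta_i)=2d$, and that distinct multidegrees differ in at least two places. When $r=2$ and $a>1$, the number $a$ is the greatest common divisor of the differences $\alpha_1-\beta_1$ over linked pairs. In particular, $a=d$ means that $(d,0)$ and $(0,d)$ are linked.

\begin{proposition}\label{imprim}
One of the following holds:
\begin{enumerate}
\item[(a)] $\pi=(2^2)$, $K_1=K_2=S_4$, $d=6$ and $c(L)\leq6912$;
\item[(b)] $\pi=(2^2)$, $K_1=K_2=A_5$, and either $d=6$ and $c(L)\leq7200$, or $12\leq d\leq15$ and $c(L)\leq86400$;
\item[(c)] $\pi=(2^3)$, all $K_i=A_5$, $d=12$ and $c(L)\leq186624000$;
\item[(d)] $\pi=(4^2)$, some $K_i=\PSp_4(3)$, $d=4$ and $c(L)\leq2\cdot25920^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We go through the table.

\smallskip\noindent\textbf{Partitions $(2^k)$, with the $B_i$ not all isomorphic.}
The blocks are not permuted transitively, which saves $k$. A block with smaller $B_i$ saves another factor of at least $2$. Since $R_\theta/(2k)<3$, no block is split. By Lemma \ref{binary}, $2d\geq\max e_i+4$. If the largest $B_i$ is $S_4$, then $d\geq5$ and $\rho\leq(12/5)^k/(2k\,(2k-1)!!)<1$. If it is $A_5$, then $d\geq8$ and $\rho\leq\frac25(15/4)^k/(k\,(2k-1)!!)<1$.

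\smallskip\noindent\textbf{Partitions $(2^k)$, with all $B_i$ isomorphic.}
Let $b=|B_i|$ and $e=e_i$. Then $\rho\leq(b/2d)^k/(2k-1)!!$. If $d<e$, then $\Lambda=0$ by Lemma \ref{binary}, so $A=T$ and we save $d^{k-1}$. For $b=12$ these bounds give $\rho<1$.

For $b=24$ they leave $(k,d)=(2,3)$ and $(2,6)$, with bounds $16/9$ and $4/3$. Both are less than $2$, so $K_1=K_2=S_4$. The first case contradicts Lemma \ref{nodense}, since $A=T$ and $S_4$ is $3$-dense. The second is (a).

For $b=60$ we have $d\geq6$. The bounds leave $k=2$ with $d=6$ and $a=1$; $k=2$ with $12\leq d\leq17$; and $k=3$ with $d=12$. The last case is (c). In the second, $a>12$ would give a linked pair with $|\alpha_i-\beta_i|>12$ for both $i$, and hence $2d\geq40$. So $c(L)\leq2\cdot60^2\cdot12=86400$, and $\rho\geq1$ forces $d\leq15$. This gives (b).

\smallskip\noindent\textbf{Partitions $(2,1)$, $(2^2,1)$ and $(3,2)$, for $d\leq4$.}
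Here $R_\theta<2$, so a block of dimension $2$ has $B_i=S_4$ and $e_i=6$. If $d=3$ it is split, and $\rho\leq R_\theta/3<1$. If $d=4$, then $r=2$ and $R_\theta<4/3$, so $a=4$. But $(4,0)$ and $(0,4)$ cannot be linked, as $4<e_i$.

\smallskip\noindent\textbf{Partitions $(4,2)$ and $(2^k,1)$, for $d\geq6$.}
Here $R_\theta<5/2$, so all blocks of dimension $2$ are icosahedral. For $(4,2)$, \eqref{main} gives $\rho\leq2160/d^4$, so $d=6$. Then the icosahedral block is split, and $\rho<1$.

For $(2^k,1)$ and $d\geq12$, \eqref{main} gives $\rho\leq(5/2)^k/(2k+1)!!<1$. If $d\leq11$, linked multidegrees differ in at most one icosahedral place, and there by at most $2d-12$. So $\Lambda$ is generated by such multiples of the $\epsilon_i-\epsilon_r$, where $V_r$ is the block of dimension $1$. Hence $a\leq\max\{1,2d-12\}^k\leq(d^2/12)^k$. This again gives $\rho\leq(5/2)^k/(2k+1)!!<1$.

\smallskip\noindent\textbf{Partitions $(3,1)$ for $d=3$, $(6,1)$ for $d=4$, and $(4,1)$ for $d\geq6$.}
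In the last case $R_\theta=1$ forces $d=6$. In each case $R_\theta<d/(d-1)$, so $a=d$. Also $K_1$ must be the Hessian group, $\PSU_4(3).2$, or $\PSp_4(3)$, respectively. By Lemma \ref{link}(2), $K_1$ has a semi-invariant of degree $d$, contradicting Proposition \ref{inv}.

\smallskip\noindent\textbf{Partition $(3^2)$.}
As $R_\theta<2$, the blocks are interchanged and $K_i=B_i$. If $d=3$, then $K_i$ is the Hessian group, because $\frac85(168/216)^2<1$. If $d=4$, then $K_i=A_6$. Neither group has a semi-invariant of degree at most $d$. So no linked pair has $|\alpha_1-\beta_1|\geq d-1$, and $a\leq d-2$. Hence $\rho\leq R_\theta(d-2)/d<1$.

\smallskip\noindent\textbf{Partitions with a part $4$, for $d=4,5$.}
Suppose a block of dimension $4$ has $K_i=\PSp_4(3)$. Then $D_i\supset\Sp_4(3)$, and the block is split by Lemmas \ref{witting} and \ref{link}(2). So $\rho\leq R_\theta/d$. This leaves only $\pi=(4^2)$ with $d=4$ and $a=1$, which is (d).

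Otherwise no such block has $B_i=\PSp_4(3)$, since $K_i=1$ would save $25920$. So each block of dimension $4$ has $|B_i|\leq11520$ and saves $9/4$. This leaves $d=4$ and the partitions $(4,1)$, $(4,2)$, $(4^2)$, with bounds $3/2$, $3/2$, $1.61$. Take $m_1=4$. Then $K_1=B_1$ has order $7200$ or $11520$, and in the case $(4^2)$ the blocks are interchanged. Order $7200$ saves a further $8/5$ for each block of dimension $4$, which gives $\rho<1$. So $K_1=2^4.S_6$. Commutators of lifts of elements of $2^4$ show that $-1\in D_1$, so $\alpha_1\equiv\beta_1\pmod2$ for all linked pairs. Since $K_1$ has no quartic semi-invariant, $a\neq4$. Hence $a\leq2$ and $\rho\leq1.61/2<1$.
\end{proof}

\subsection{Quadrics}

In this subsection $d=2$. Call a block \emph{large} if $m_i=2$ and $t_i>1$, or if $m_i\geq3$ and $t_i>m_i$. By Proposition \ref{list}, the group $B_i$ of a large block is one of:
\begin{itemize}
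\item $A_4$, $S_4$, $A_5$ $(m_i=2)$; $\PSL_2(7)$, $A_6$, the Hessian group $(m_i=3)$;
\item a listed group of order greater than $768$ $(m_i=4)$; $\PSp_4(3)$ $(m_i=5)$;
\item $J_2$, $\PSU_4(3)$, $\PSU_4(3).2$ $(m_i=6)$; one of the three listed groups $(m_i=8)$.
\end{itemize}

\begin{lemma}\label{large}
A large block has $K_i=1$.
\end{lemma}

\begin{proof}
Otherwise $K_i$ contains a minimal normal subgroup $M$ of $B_i$. If $M$ is nonabelian, it contains a perfect $2$-dense subgroup by Proposition \ref{reps}(2). This contradicts Lemma \ref{nodense}.

So $M$ is abelian. Either $B_i$ is irreducible on $\Sym^2V_i^*$ and $M$ is one of the irreducible groups $2^2,3^2,2^4,2^6$, or $B_i$ has tensor type and $M$ contains $2^2\times1$. Put $\Sigma=\SL(V_i)$ in the first case and $\Sigma=\SL_2\times1$ in the second.

Let $\tilde M$ be the preimage of $M$ in $H$, and put $D=[H,\tilde M]\subset D_i$. This group is normal in $H$. It maps onto $[B_i,M]=M$, as $B_i$ has trivial center. Two elements of $M$ have noncommuting lifts, so $D$ contains an element acting on $V_i$ by a scalar $z\neq1$.

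Let $V'$ be the sum of the other blocks, and write
$$\Sym^2V^*=E\oplus(V_i^*\otimes V'^*)\oplus Y.$$
In the first case $E=\Sym^2V_i^*$ and $Y=\Sym^2V'^*$. In the second, $E$ is as in Proposition \ref{reps}(1) and $Y=\C q\oplus\Sym^2V'^*$. The group $D$ acts trivially on $Y$. It acts nontrivially on the irreducible $H$-module $E$, since $M\neq1$, and so has no fixed vectors there. It has none in the middle summand either. The element $z$ acts differently on the first two summands. Thus no two summands share a $D$-constituent, and $W$ is the sum of its intersections with them.

Now $W\cap E$ is $0$ or $E$, and $\Sigma$ preserves $E$ and acts trivially on $Y$. On $V_i^*$, the linear span of $D$ contains $\Sigma$, so $\Sigma$ also preserves the middle part of $W$. Hence $\Sigma\subset L_i$ by Lemma \ref{levi}, contradicting the finiteness of $B_i$.
\end{proof}

\begin{proposition}\label{quadrics}
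If $d=2$ and $\rho\geq1$, then $\pi=(1^N)$, or $N=3$ and $\Lin(W)$ is the primitive group of order $36$.
\end{proposition}

\begin{proof}
If $r=1$, then $G=L$, and $\Lin(W)=P_1$ is finite and appears in Proposition \ref{list}. Unless it has order $36$, Proposition \ref{reps}(1) shows that $W$ is $0$, $\C q$, $E$ or $\Sym^2V^*$. Each of these has infinite stabilizer.

Let $r\geq2$. We first exclude large blocks. By \eqref{remove}, a block with $t_i\leq m_i$ can be deleted from the right side of \eqref{main} without decreasing it, provided another block remains.

\smallskip\noindent\textbf{Dimension at least $4$.}
For a large block of dimension $m\geq4$, Lemma \ref{large} and \eqref{remove} give
$$\rho\leq\frac{R_\tau(\pi')}{192\binom{N-1}{m-1}},$$
where $\pi'$ omits that block. If $N=m+1$, the numerator is $1$. Otherwise the denominator is at least $1920>1265$. So all blocks of dimension at least $4$ have $t_i\leq\min\{m_i,8\}$.

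\smallskip\noindent\textbf{Dimension $3$.}
By Lemmas \ref{ico} and \ref{crude}, there are at most two icosahedral blocks. In \eqref{main}, bound $t_i$ by $15$ for these and for blocks of dimension $3$, and by $6$ for the other blocks of dimension $2$. Deleting removable blocks leads to a single block, to $(3,2)$ or $(3^2)$, or to $(2^k)$. The resulting bounds are $15$, $45/2$ and $225\cdot6^{k-2}/(2k-1)!!$. So the bound is at most $90$. A large block of dimension $3$ would save $360$, so there is none.

\smallskip\noindent\textbf{Icosahedral blocks.}
An icosahedral block saves $60$. If some other block of dimension $2$ is not icosahedral, we also save $2$ in $[L:H]$, and $\rho\leq90/120$. Otherwise, if $\pi\neq(2^2)$, deleting blocks of dimension other than $2$ reduces the bound $90$ to $15$. Indeed, one icosahedral block gives $15$, and two together with one block of dimension $m$ give at most $75m/\binom{m+4}4\leq15$.

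So $\pi=(2^2)$ with both blocks icosahedral. Then $H/A\cong A_5$ and $192\leq c(L)\leq120a$, so $a=2$. Hence $\Sym^2V_1^*\cong\Sym^2V_2^*$ as modules for $[H,H]\cong2.A_5$. The two $2$-dimensional representations of $2.A_5$ have different symmetric squares, so $V_1\cong V_2$. Then $[H,H]$ lies in a diagonal copy of $\SL_2$ preserving both blocks. Since $A_5$ is $2$-dense, this $\SL_2$ preserves $W$, contradicting the finiteness of $B_1$.

\smallskip\noindent\textbf{Other blocks of dimension $2$.}
Bounding $t_i$ by $6$ for all blocks of dimension $2$ and deleting as before gives at most $\max\{8,\ \max_k6^k/(2k-1)!!\}=72/5$. A large block would save $24$, so there is none.

\smallskip
Now $t_i\leq1$ if $m_i\leq2$, and $t_i\leq m_i$ otherwise. If $\pi\neq(1^N)$, delete blocks until two remain, one of dimension $m\geq2$. If the other has dimension $1$, the bound is at most $m/(m+1)$. Otherwise it is at most $9/10$, the value for $(3^2)$. Both contradict $\rho\geq1$.
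\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{lin}]
The lower bounds were given in Section \ref{results}. Suppose $\rho\geq1$. If $\pi=(1^N)$, apply Proposition \ref{mono}. If $d=2$, apply Proposition \ref{quadrics}. If $d\geq3$, $r\geq2$ and $\pi\neq(1^N)$, then Proposition \ref{imprim} shows that $(n,d)$ is exceptional and that the stated bound holds.

There remains the case $d\geq3$, $r=1$. Here $\Lin(W)$ is finite and primitive, of order at least $N!\,d^{N-1}$. Theorem \ref{collins} and Proposition \ref{theta} leave the following possibilities.
\begin{itemize}
\item $N=3$ and $d\leq7$, with order at most $360$, and at most $216$ if $d=3$.
\item $N=4$ and $d\leq10$, with order at most $25920$, and at most $1920$ if $d=3$.
\item $N=5$ and $d=3$, with order at most $25920$.
\item $N=6$ and $4\leq d\leq6$, with order at most $6531840$.
\end{itemize}
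These are the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $X=\{f=0\}$ and $W=\C f$, so that $\rho\geq1$. If $\pi=(1^N)$, then $f$ is the Fermat form by Proposition \ref{mono}.

Suppose we are in one of the cases of Proposition \ref{imprim}. Each nonzero multihomogeneous component $f_\alpha$ is semi-invariant under $H$, so $\alpha_i$ is zero or the degree of a semi-invariant of $K_i$. Every block occurs in $f$, since otherwise $\GL(V_i)\subset L$ and $B_i$ is infinite. By Proposition \ref{inv}, this excludes (d), and also $d=6$ in (b). In (a) we have $\alpha_i\in\{0,6\}$, and in (b) and (c) we have $\alpha_i\in\{0,12\}$. So $d=6$ or $12$, respectively, and $f$ is a sum of nonzero multiples of $\varphi_d$, one on each block. After rescaling, $f$ is one of the three such sums in Example \ref{eight}.

Finally let $r=1$, so that $P=\Lin(X)$ is finite and primitive with $|P|\geq N!\,d^{N-1}$. We use the four cases in the preceding proof, with Propositions \ref{list} and \ref{inv}. There is no cubic semi-invariant in any of them, so $d\geq4$.

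If $N=3$, then $P$ is $\PSL_2(7)$ with $d\leq5$, the Hessian group with $d\leq6$, or $A_6$ with $d\leq7$. These give the three curves of Example \ref{eight}.

If $N=4$, then $|P|\geq1536$. The groups $\PSp_4(3)$ (where $d\leq10$) and $A_7$, $2^4.A_6$, $2^4.S_6$ (where $d\leq7$) have no semi-invariant of degree $d$. If $P\supset A_5\times A_5$, then $d\leq6$ and $f$ is a power of a quadric, so $\Lin(X)$ is infinite. The remaining case is $P=2^4.S_5$ with $d=4$, which gives the $G_{29}$ quartic.

If $N=6$, then $P\supset\PSU_4(3)$ and $d\leq6$, so $f$ is the Todd sextic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
The lower bounds were given in Section \ref{results}. Apply the results above to $W=H^0(\mathcal I_X(d))$.

Suppose first that $\pi=(1^N)$, $\rho=1$ and $X$ is integral. If $W$ contained a monomial, $X$ would lie in a coordinate hyperplane, and by symmetry in all of them. So $W$ is one of the two spaces in Proposition \ref{mono}. The second defines $d^{N-1}$ distinct points, so $X$ is the Fermat hypersurface.

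It remains to treat the five pairs in the table of Theorem \ref{lin}. For them, $\rho\geq1$ and $\pi\neq(1^N)$ imply that $r=1$ and that $P=\Lin(X)$ is finite and primitive. In particular $X$ is nonempty and $W\neq0$. We will use that the Hilbert function of a finite set of points increases strictly until it reaches the number of points, and is then constant.

\smallskip\noindent\textbf{$(n,d)=(1,2),(1,4),(1,5)$.}
We must exclude the group of order $36$ for $d=2$, and $A_6$ for $d=4,5$. The first preserves no line or conic, since it is irreducible and contains $3^2$. The second preserves no curve of degree at most $5$. So $X$ is finite, and it has at most $d^2$ points by B\'ezout's theorem.

The subgroup $3^2$ fixes no point, so every orbit of the group of order $36$ has size divisible by $3$. By primitivity the size is at least $6>4$. A subgroup of $A_6$ of index at most $25$ contains $3^2$, or contains the subgroup $A_4$ of an icosahedral subgroup $A_5$. Both act irreducibly on $\C^3$, so every orbit of $A_6$ has more than $25$ points. Both cases are impossible.

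\smallskip\noindent\textbf{$(n,d)=(2,3)$.}
Here $648\leq|P|\leq1920$. A group of tensor type in this range contains $A_5\times1$ or $S_4\times1$, up to interchanging the factors. This contradicts Lemma \ref{nodense}, as $A=T$.

Suppose $P=S_6$. The cubics form a $20$-dimensional spin representation. A Sylow $3$-subgroup is diagonal of exponent $3$, and so fixes the cubes of the coordinates. The irreducible spin representations of $S_6$ have degrees $4$, $16$ and $20$, and only the last has a nonzero vector fixed by a Sylow $3$-subgroup \cite{Atlas}. So $\Sym^3V^*$ is irreducible, which is impossible.

Otherwise $P\supset2^4.A_5$. Let $\Phi$ be the $5$-dimensional space of quartics invariant under the Heisenberg group lifting $2^4$. That group is irreducible on $V$. By Schur's lemma, differentiation $V\otimes\Phi\to\Sym^3V^*$ is injective, hence bijective, and $W=V\otimes\Phi'$ for an $A_5$-stable subspace $\Phi'\subset\Phi$. Since $2^4.A_6$ is irreducible on cubics, $\Phi$ is an irreducible representation of $A_6$. Its restriction to $A_5$ is therefore irreducible or of type $1+4$. If $\dim\Phi'=1$, then $W$ is spanned by the derivatives of the smooth $G_{29}$ quartic, and $X$ is empty. If $\dim\Phi'=4$, then an orbit in $X$ spans $\PP^3$ but imposes at most $4$ conditions on cubics. So it consists of $4$ points, contradicting primitivity.

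\smallskip\noindent\textbf{$(n,d)=(4,4)$.}
Here $P\supset\PSU_4(3)$. The second derivatives of the Todd sextic span an irreducible $21$-dimensional submodule of $\Sym^4V^*$. We claim that its $105$-dimensional complement is irreducible. In the coordinates of Example \ref{eight}, the group $6_1.\PSU_4(3)$ contains the even permutation matrices and the diagonal matrices of determinant $1$ with entries in $\mu_3$ \cite[Example 2.11]{EL}. The $60$ monomials $x_i^2x_jx_k$, with $i,j,k$ distinct, have distinct characters for the diagonal subgroup and are permuted transitively. So $\Sym^4V^*$ has a constituent of dimension at least $60$. The faithful irreducible characters of $3_1.\PSU_4(3)$ have degree $15$, $21$, or at least $105$ \cite{Atlas}. This proves the claim.

Thus $W$ contains one of the two summands. The first has no base point, because the Todd sextic is smooth. If $W$ contains the second, an orbit in $X$ imposes at most $21$ conditions on quartics. But it imposes $56$ conditions on cubics, since $\Sym^3V^*$ is irreducible. This contradiction completes the proof.
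\end{proof}

\end{document}
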